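\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The principal eigenvalue problem for nonlocal equations\\ with noisy or hyperbolic drift}
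\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study linear transport equations with an integral source term, in periodic or stationary ergodic media and in any dimension, without assuming that the characteristics escape to infinity. Such equations may have no principal eigenfunction. We prove that one always exists, for every confining fitness and every mutation rate, in two situations. In the first, an arbitrary Lipschitz drift is perturbed by an arbitrarily small noise. In the second, the drift is periodic and its period map is strongly transversal. The principal Floquet solution is then exponentially attractive, although its exponent can be smaller than the growth rate of the equation in every $L^p$ space. We also give a necessary and sufficient condition which applies to every drift.
\end{abstract}

{\footnotesize\noindent{\bf MSC2020:} 35B40, 35Q92, 35R09, 37D20, 37H15, 47B65}

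\section{Introduction}

This paper is about the long time behaviour of the equation
\begin{equation}\label{eq:main}
\partial_t u(t,x)+\Div_x(u(t,x)\v(t,x))=\int_{\R^d}u(t,y)q(t,y,x)\,dy+a(t,x)u(t,x),\qquad x\in\R^d.
\end{equation}
It describes a population structured by a trait $x$, which is selected by a fitness $a$, mutates according to a kernel $q$, and is carried by a velocity field $\v$ due to the motion of the environment. One expects the population to forget its initial state and to align with a single positive solution. The principal eigenvalue problem asks when this is true.

Without drift it can be false. If $d\geq3$, $a(x)=-|x|^2$ and mutations are rare, there is no integrable principal eigenfunction, and a singular measure takes its place. This phenomenon, known as condensation, and the integral test which governs it are studied in \cite{Burger,Coville10,Coville13}, and in \cite{RS} for periodic coefficients. A drift which sweeps every trait away has the opposite effect, see \cite{CH,CG,WFLN} in dimension one and \cite{Velleret} for constant drifts. Cloez, El Abdouni and Gabriel \cite{CEG} proved existence and exponential stability for periodic coefficients in any dimension, provided the time spent by the characteristics in each ball is uniformly bounded. This excludes equilibria, cycles and every other form of recurrence.

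Recurrent drifts have been considered only recently, and on compact spaces. For autonomous equations, Liang, Zhang and Zhang \cite{LZZ} show that a continuous positive eigenfunction exists if and only if the spectral bound exceeds the largest ergodic average of $a$. They verify this inequality for classes of uniquely ergodic and isometric flows. He \cite{He} obtains a criterion of the same kind for periodic systems with constant velocities on the circle. Ducrot, Griette and Liang \cite{DGL} show in dimension one that a drift which changes sign can produce several eigenpairs, or singular ones.

Our purpose is to show that condensation is not robust. Any drift, however complicated its dynamics, has an attractive principal Floquet solution once it is perturbed by a small noise. For hyperbolic drifts, no noise is needed.

\medskip

Let $\theta$ be an invertible ergodic transformation of a probability space $(\Omega,\P)$. The coefficients are measurable functions of $\omega\in\Omega$ and of their other variables, and replacing $\omega$ by $\theta\omega$ amounts to replacing $t$ by $t+1$. The \emph{periodic case} is the one where $\Omega$ is a point. We write $B_R=B(0,R)$ and work under the following hypotheses, whose constants do not depend on $\omega$.
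\begin{itemize}[leftmargin=12mm]
\item[{\bf(H$\v$)}] $\v$ is locally Lipschitz in $x$, locally uniformly in $t$, and $|\v|\leq N(1+|x|)$, $|\Div_x\v|\leq N$ for some $N$.
\item[{\bf(H$a$)}] $a$ is bounded on $\Omega\times\R\times B_R$ for each $R$, and $a\to-\infty$ as $|x|\to\infty$, uniformly in $(\omega,t)$.
\item[{\bf(H$q$)}] There are $\hat q,q_0,r_0>0$ such that $q_0\1_{|x-y|<r_0}\leq q(t,y,x)\leq\hat q$ and $\int q(t,y,x)\,dx\leq\hat q$.
\end{itemize}
We denote by $X_{t,s}$ the flow of $\v$, by $S_{t,s}$ the propagator of \eqref{eq:main} in $L^1(\R^d)$, and by $V_{t,s}$ the propagator obtained for $q=0$. The adjoint $S^*_{s,t}$ of $S_{t,s}$ solves the backward equation
\[
-\partial_s\varphi(s,x)=\v(s,x)\cdot\nabla_x\varphi(s,x)+\int_{\R^d}\varphi(s,y)q(s,x,y)\,dy+a(s,x)\varphi(s,x).
\]
Initial data are taken in $\cX=L^1\cap L^\infty$, with the norm $\|u\|_\cX=\max(\|u\|_1,\|u\|_\infty)$.

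A \emph{Floquet pair} consists of two measurable functions $f,\phi\geq0$ on $\Omega\times\R^d$ such that $f_n=f(\theta^n\omega,\cdot)$ and $\phi_n=\phi(\theta^n\omega,\cdot)$ satisfy almost surely, for all integers $m\leq n$,
\begin{equation}\label{eq:pair}
\|f_n\|_1=\langle\phi_n,f_n\rangle=1,\qquad S_{n,m}f_m=\Lambda_{n,m}f_n,\qquad S^*_{m,n}\phi_n=\Lambda_{n,m}\phi_m,
\end{equation}
where $\Lambda_{n,m}=\|S_{n,m}f_m\|_1$. The pair is \emph{exponentially stable} if $\phi_0\in L^1+L^\infty$ and there are $\rho>0$ and an almost surely finite $C=C(\omega)$ such that
\begin{equation}\label{eq:stable}
\big\|\Lambda_{n,0}^{-1}S_{n,0}u-\langle\phi_0,u\rangle f_n\big\|_1\leq Ce^{-\rho n}\|u\|_\cX\qquad\text{for all }u\in\cX,\ n\geq0.
\end{equation}
We say that \eqref{eq:main} has the \emph{Floquet property} if it has a unique Floquet pair and this pair is exponentially stable. In the periodic case $\Lambda_{n,0}=e^{\lambda n}$ for a real number $\lambda$, the Floquet principal eigenvalue. The function $f_t=e^{-\lambda t}S_{t,0}f_0$ is then periodic, and \eqref{eq:stable} extends to real times.

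\begin{thm}\label{thm:noise}
Assume {\bf(H$\v$)}-{\bf(H$a$)}-{\bf(H$q$)}, and that $\v$ is $\ell$-Lipschitz in $x$. Let $\tau\in(0,1]$ satisfy $\ell\tau\leq1$. Let $(\xi_n)_{n\in\Z}$ be bounded i.i.d.\ vectors, independent of $\omega$, whose law is not singular with respect to the Lebesgue measure. Then Equation~\eqref{eq:main} with the drift
\[
\v(t,x)+\sum_{n\in\Z}\xi_n\1_{[n,n+\tau)}(t)
\]
has the Floquet property. Moreover, for each $u\in L^1_+\setminus\{0\}$, almost surely,
\begin{equation}\label{eq:profile}
\limsup_{n\to\infty}\frac1n\log\bigg\|\frac{S_{n,0}u}{\|S_{n,0}u\|_1}-f_n\bigg\|_1<0.
\end{equation}
\end{thm}

The $\xi_n$ are fluctuations of the speed of the environment. They can be as small as we like, and they can vanish with probability as close to one as we like. Nothing is assumed on the dynamics of $\v$ or on the size of $q$.

In the periodic case, let $\Phi=X_{1,0}$ be the period map and set
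\[
E^{\pm}(x)=\big\{w\in\R^d,\ D\Phi^n(x)w\to0\text{ as }n\to\pm\infty\big\}.
\]

\begin{thm}\label{thm:hyp}
Assume {\bf(H$\v$)}-{\bf(H$a$)}-{\bf(H$q$)} in the periodic case. Suppose that $\Phi$ is of class $C^2$, that $a$ is locally Lipschitz in $x$ uniformly in $t$, and that
\begin{itemize}[leftmargin=12mm]
\item[{\bf(T)}] $E^+(x)+E^-(x)=\R^d$ for every $x$ whose orbit $(\Phi^n(x))_{n\in\Z}$ is bounded,
\item[{\bf(R)}] for each $R$ there is $R'$ such that the orbit segments of $\Phi$ with both ends in $B_R$ lie in $B_{R'}$.
\end{itemize}
Then Equation~\eqref{eq:main} has the Floquet property.
\end{thm}

Condition {\bf(T)} is Ma\~n\'e's form of strong transversality \cite{Mane}, which on a closed manifold characterizes the structurally stable diffeomorphisms. It covers Morse--Smale maps, and also chaotic ones with horseshoes or hyperbolic attractors. Under the escape condition of \cite{CEG} it is empty, since there is no bounded orbit. Condition {\bf(R)} holds for instance if $x\cdot\v(t,x)$ has a constant sign for large $|x|$, or if $\v$ is linear and hyperbolic.

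Both theorems are proved by comparing the growth rates with and without mutations,
\begin{equation}\label{eq:rates}
\lambda=\limsup_{n\to\infty}\frac1n\log\|S_{n,0}\|_{\cX\to L^1},\qquad P=\limsup_{n\to\infty}\frac1n\log\|V_{n,0}\|_{\cX\to L^1}.
\end{equation}
These numbers are deterministic and $-\infty\leq P\leq\lambda$. The second one does not involve $q$, since
\[
\|V_{n,0}\|_{\cX\to L^1}=\sup_{|E|\leq1}\int_E\exp\Big(\int_0^na(t,X_{t,0}(x))\,dt\Big)dx.
\]

\begin{thm}\label{thm:crit}
Assume {\bf(H$\v$)}-{\bf(H$a$)}-{\bf(H$q$)}.
\begin{enumerate}[label=\roman*)]
\item Equation~\eqref{eq:main} has the Floquet property if and only if $\lambda>P$. In that case $f$ and $\phi$ are positive and $\frac1n\log\Lambda_{n,0}\to\lambda$ almost surely.
\item In the periodic case, the Floquet property holds for every kernel satisfying {\bf(H$q$)} if and only if
\begin{equation}\label{eq:series}
P=-\infty\qquad\text{or}\qquad\sum_{n\geq0}e^{-Pn}\|V_{n,0}\|_{\cX\to L^1}=\infty.
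\end{equation}
If \eqref{eq:series} fails, then for each such $q$ and all small $\varepsilon>0$ the equation with kernel $\varepsilon q$ has no Floquet pair.
\end{enumerate}
\end{thm}

For $\v=0$ and $A(x)=\int_0^1a(t,x)\,dt$, condition \eqref{eq:series} is the classical test $1/(\esssup A-A)\notin L^1_{\rm loc}$. The escape condition of \cite{CEG} gives $P=-\infty$.

The criteria of \cite{CEG,He,LZZ} involve the operator norm of $V_{n,0}$, which only sees the best characteristic. The number $P$ also takes into account the volume of the traits which follow it, and this is essential. Consider
\[
d=2,\qquad\v(x)=(x_1,-x_2),\qquad a(x)=-|x|^2,\qquad q=\varepsilon\1_{|x-y|<1}.
\]
Theorem~\ref{thm:hyp} applies for all $\varepsilon>0$. The operator $V_{n,0}$ has norm one in every $L^p$, whereas a Gaussian integral gives $\|V_{n,0}\|_{\cX\to L^1}\leq Ce^{-n}$. By Proposition~\ref{prop:series} below, $\lambda\leq-1/2$ for small $\varepsilon$. So $e^\lambda$ is strictly smaller than the spectral radius of $S_{1,0}$ in every $L^p$, and the Krein--Rutman theorem in these spaces cannot find it. The function $\phi$ is unbounded, because $e^{\lambda n}\phi\geq V^*_{0,n}\phi\geq c>0$ on $B_{e^{-n}}$, and the norm of $\cX$ in \eqref{eq:stable} cannot be replaced by that of $L^1$.

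Our kernels are bounded, which \cite{CEG} does not require, and we do not compute the constants in \eqref{eq:stable}. Limit cycles of autonomous drifts violate {\bf(T)}, and only Theorem~\ref{thm:crit} applies to them. We do not know whether \eqref{eq:series} holds for a generic periodic drift.

\medskip

In Section~\ref{sec:operator} we prove an abstract form of Theorem~\ref{thm:crit}. In the periodic case it belongs to the $R$-theory of nonnegative kernels \cite{Nummelin,Swart}, see also \cite{BCGM}. In the ergodic case the focusing or Doeblin conditions of \cite{MS,Ligonniere} are not at our disposal. We couple two copies of the population instead, an idea also used for disordered polymers in \cite{GT}. The main new step is the inequality $\lambda>P$, proved in Section~\ref{sec:EDP}. We show that inserting $r$ mutations at prescribed times in a mutation-free lineage costs at most a factor $C^r$. There are about $(n/r)^r$ ways to choose these times, which outweighs the cost when $r/n$ is small. With noise, the bound on the cost holds on average, because a mutation can imitate a fluctuation. Under {\bf(T)} it holds deterministically, by a change of variables in the space of pseudo-orbits.

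\section{Some results on positive cocycles}\label{sec:operator}

In this section $V_n=V_0\circ\theta^n$ and $K_n=K_0\circ\theta^n$ are positive operators on $L^1(\R^d)$ which depend measurably on $\omega$. We set $S_n=V_n+K_n$, $S_{n,m}=S_{n-1}\cdots S_m$ and $V_{n,m}=V_{n-1}\cdots V_m$. Let $p_R$ be the multiplication by $\1_{B_R}$, let $p'_R=I-p_R$, and let $\Pi_Ru=\langle\1_{B_R},u\rangle\1_{B_R}$. We assume the following, with deterministic constants.
\begin{itemize}[leftmargin=12mm]
\item[{\bf(A1)}] The norms $\|S_n\|_{L^1\to L^1}$, $\|S_n\|_{\cX\to\cX}$ and $\|K_n\|_{L^1\to\cX}$ are at most $H$, for some $H\geq1$.
\item[{\bf(A2)}] For each $\delta>0$ and all large $R$, we have $\|S_np'_R\|_{L^1\to L^1}\leq\delta$ and $\|V_np'_R\|_{\cX\to\cX}\leq\delta$.
\item[{\bf(A3)}] For each $R$ there is $c_R>0$ such that $K_n\geq c_R\Pi_R$.
\end{itemize}
Let $\chi$ be the indicator of the centred ball of volume one, and fix $c\in(0,1)$ such that $K_nu\geq c\langle\chi,u\rangle\chi$ for $u\geq0$. All the balls $B_R$ used below contain this ball. We write
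\[
Y(m,n)=\|S_{n,m}\|_{\cX\to L^1},\qquad Z(m,n)=\|V_{n,m}\|_{\cX\to L^1},\qquad y(m,n)=\|S_{n,m}\chi\|_1.
\]
Since $Y(0,n)\leq HY(1,n)$ and $Z(0,n)\leq HZ(1,n)$, the rates \eqref{eq:rates} are almost surely constant by ergodicity. Also $\log c\leq\lambda\leq\log H$.

The symbol $o(|m|+|n|)$ stands for a quantity which, almost surely and for each $\eta>0$, is bounded in modulus by $\eta(|m|+|n|)+C_\eta(\omega)$ for all $m\leq n$. For a bounded function $g$ on $\Omega$, Birkhoff's theorem applied to $\theta$ and $\theta^{-1}$ gives
\begin{equation}\label{eq:birkhoff}
\sum_{j=m}^{n-1}g\circ\theta^j=(n-m)\,\E g+o(|m|+|n|).
\end{equation}

\begin{lem}\label{lem:local}
Let $\delta\in(0,1)$. There is a constant $C$ such that, for all large $R$ and for $U=S$ or $U=V$,
\[
\|U_{n,m}\|_{\cX\to L^1}\leq C\delta^{n-m}+C\sum_{m\leq i\leq j\leq n}\delta^{(i-m)+(n-j)}\langle\1_{B_R},U_{j,i}\1_{B_R}\rangle.
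\]
\end{lem}

\begin{proof}
Take $R$ such that {\bf(A2)} holds with $\delta/2$, and drop it from the notation. Let $u\geq0$ with $\|u\|_\cX\leq1$, and put $u_m=u$, $u_{i+1}=U_ip'u_i$. Then $\|u_i\|_1\leq(\delta/2)^{i-m}$ and $\|u_{i+1}\|_\cX\leq\frac\delta2\|u_i\|_\cX+H\|u_i\|_1$, so that $\|u_i\|_\cX\leq C\delta^{i-m}$. Splitting according to the first and last visits to $B_R$, we get
\[
U_{n,m}u=p'u_n+\sum_{m\leq i\leq j\leq n}(p'U_{n-1}\cdots p'U_j)\,p\,U_{j,i}\,p\,u_i.
\]
The product in parentheses has norm at most $C\delta^{n-j}$ on $L^1$, and $pu_i\leq C\delta^{i-m}\1_{B_R}$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $(U,\gamma_0)$ be $(Y,\lambda)$ or $(Z,P)$, and let $\gamma>\gamma_0$ and $\eta>0$. There is a deterministic $C$ such that, for any $k$ intervals $[m_i,n_i]\subset[m,n]$ with disjoint interiors,
\[
\sum_i\log U(m_i,n_i)\leq\gamma\sum_i(n_i-m_i)+Ck+\eta(n-m)+o(|m|+|n|),
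\]
where the remainder does not depend on the intervals.
\end{lem}

\begin{proof}
Call $j$ good if $\log U(j,j')\leq C+\gamma(j'-j)$ for all $j'\geq j$. The probability of being bad tends to $0$ as $C\to\infty$. Let $j$ be the first good time in $[m_i,n_i)$, or $j=n_i$ if there is none. From $U(m_i,n_i)\leq H^{j-m_i}U(j,n_i)$ we get
\[
\log U(m_i,n_i)\leq\gamma(n_i-m_i)+C+(\log H+|\gamma|)\,\#\{\text{bad times in }[m_i,n_i)\}.
\]
We sum over $i$ and count the bad times with \eqref{eq:birkhoff}.
\end{proof}

\begin{lem}\label{lem:growth}
Both $\log Y(m,n)$ and $\log y(m,n)$ are equal to $\lambda(n-m)+o(|m|+|n|)$.
\end{lem}

\begin{proof}
Set $M(m,n)=\langle\chi,S_{n,m}\chi\rangle$, so that $c^{n-m}\leq M\leq y\leq Y$. The upper bound on $Y$ follows from Lemma~\ref{lem:cover} with $k=1$, and it remains to bound $M$ from below.

By the choice of $c$, the function $\mu(m,n)=\log(cM(m,n-1))$ is superadditive, and $|\mu(m,n)|\leq C(n-m)$. By Kingman's theorem, $\mu(0,n)/n$ converges almost surely and in mean to a constant $\lambda_*$. Cut $[m,n]$ into blocks of length $k$ and average over the $k$ possible offsets. With \eqref{eq:birkhoff}, this gives
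\[
\mu(m,n)\geq\frac1k\sum_{j=m}^{n-1}\mu(j,j+k)-C_k=(n-m)\frac{\E\mu(0,k)}{k}+o(|m|+|n|).
\]
As $k$ is arbitrary, $\mu(m,n)\geq\lambda_*(n-m)+o(|m|+|n|)$. Finally, for $m\leq i\leq j\leq n$, using {\bf(A3)} at the times $i-1$ and $j$ we find
\[
M(m-1,n+1)\geq c_R^2\,c^{(i-m)+(n-j)}\langle\1_{B_R},S_{j,i}\1_{B_R}\rangle.
\]
Lemma~\ref{lem:local} with $\delta=c/2$ then yields $Y(m,n)\leq CM(m-1,n+1)$, whence $\lambda\leq\lambda_*$.
\end{proof}

We now measure how fast two solutions become proportional. With $u\wedge w=u\otimes w-w\otimes u$, set
\[
D(m,n)=\sup\big\{\|S_{n,m}u\wedge S_{n,m}w\|_{L^1(\R^{2d})},\ \|u\|_\cX\leq1,\ \|w\|_\cX\leq1\big\}.
\]

\begin{prop}\label{prop:couple}
If $\lambda>P$, there is $\rho>0$ such that $\log D(m,n)\leq(2\lambda-\rho)(n-m)+o(|m|+|n|)$.
\end{prop}

\begin{proof}
{\it Step 1. Itineraries.} Fix $\gamma\in(P,\lambda)$. We shall choose an integer $L$, and then a radius $R$. By {\bf(A1)} we may assume that $n-m=kL$ with $k\geq1$. Cut $[m,n]$ into $k$ blocks of length $L$. Let $S^{(i)}$ and $V^{(i)}$ be the products over the $i$-th block, and let $K^{(i)}=S^{(i)}-V^{(i)}$. Then
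\[
S_{n,m}=\sum_\sigma S^\sigma,\qquad S^\sigma=\pi_kT_{k-1}\pi_{k-1}\cdots T_0\pi_0,
\]
where the \emph{itinerary} $\sigma$ runs over all choices of $T_i\in\{V^{(i)},K^{(i)}\}$ and $\pi_i\in\{p_R,p'_R\}$. We call $\sigma$ \emph{regular} if $T_i=V^{(i)}$ for fewer than $k/8$ indices, and $\pi_i=p'_R$ for fewer than $k/16$ indices $i<k$. We say that $\sigma$ \emph{renews} at $i$ if $T_i=K^{(i)}$ and $\pi_i=\pi_{i+1}=p_R$. A regular itinerary renews at all but at most $k/4+1$ indices. Two regular itineraries therefore have at least $k/2-2$ renewals in common.

\smallskip
{\it Step 2. Irregular itineraries are negligible.} Consider first those with at least $k/8$ factors $V^{(i)}$, and sum over the $\pi_i$. If the $i$-th block is $[s,s+L]$, then
\[
K^{(i)}=\sum_jV_{s+L,j+1}K_jV_{j,s}+\sum_{j<j'}V_{s+L,j'+1}K_{j'}S_{j',j+1}K_jV_{j,s},
\]
with $j,j'\in[s,s+L)$. We thus obtain at most $(1+L^2)^k$ words. Each word consists of at most $2k$ factors $K_j$, separated by propagators $V$ or $S$ over possibly trivial intervals. The intervals carrying $V$ have total length at least $(n-m)/8$.

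Since $K_j$ maps $L^1$ to $\cX$, the norm of a word from $\cX$ to $L^1$ is at most $H^{2k}$ times the product of the corresponding numbers $Z$ and $Y$. We apply Lemma~\ref{lem:cover} to $Z$ with the exponent $\gamma$, and to $Y$ with the exponent $\lambda+\eta$. The logarithm of this norm is then at most
\[
\Big(\lambda-\frac{\lambda-\gamma}{8}+3\eta\Big)(n-m)+Ck+o(|m|+|n|),
\]
where $C$ does not depend on $L$. We take $\eta=(\lambda-\gamma)/100$, and $L$ so large that $C+\log(1+L^2)\leq\eta L$.

Consider next the itineraries with $\pi_i=p'_R$ for at least $k/16$ indices $i<k$. By {\bf(A2)} their sum has norm at most $2^kH^{n-m}\delta^{k/16}$ on $L^1$. This is less than $e^{(\lambda-1)(n-m)}$ if $\delta$ is small enough, and this fixes $R$. Altogether, the sum $S^{\rm irr}$ over irregular itineraries satisfies, for some $\rho_1>0$,
\begin{equation}\label{eq:irr}
\log\|S^{\rm irr}\|_{\cX\to L^1}\leq(\lambda-\rho_1)(n-m)+o(|m|+|n|).
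\end{equation}

{\it Step 3. Coupling.} The operator $K^{(i)}$ has norm at most $LH^L$ from $L^1$ to $\cX$, and it dominates the product of the $K_j$ over its block. Hence $c'\Pi_R\leq p_RK^{(i)}p_R\leq C'\Pi_R$ for deterministic constants $0<c'<C'$. Set $\kappa=c'/C'$. The operator $\mathbf T_i=S^{(i)}\otimes S^{(i)}-c'^2\,\Pi_R\otimes\Pi_R$ on $L^1(\R^{2d})$ satisfies
\[
0\leq\mathbf T_i\leq S^{(i)}\otimes S^{(i)}-\kappa^2(p_RK^{(i)}p_R)\otimes(p_RK^{(i)}p_R).
\]
Let $N(\sigma,\sigma')$ be the number of common renewals of $\sigma$ and $\sigma'$. Expanding the product and using Step 1,
\begin{align*}
\mathbf T_{k-1}\cdots\mathbf T_0&\leq\sum_{\sigma,\sigma'}(1-\kappa^2)^{N(\sigma,\sigma')}S^\sigma\otimes S^{\sigma'}\\
&\leq(1-\kappa^2)^{k/2-2}S_{n,m}\otimes S_{n,m}+S^{\rm irr}\otimes S_{n,m}+S_{n,m}\otimes S^{\rm irr}.
\end{align*}
The operator $\Pi_R\otimes\Pi_R$ vanishes on antisymmetric functions, so $S_{n,m}u\wedge S_{n,m}w=\mathbf T_{k-1}\cdots\mathbf T_0(u\wedge w)$. Consequently
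\[
D(m,n)\leq2(1-\kappa^2)^{k/2-2}Y(m,n)^2+4Y(m,n)\|S^{\rm irr}\|_{\cX\to L^1},
\]
and we conclude with \eqref{eq:irr} and Lemma~\ref{lem:growth}.
\end{proof}

\begin{thm}\label{thm:abstract}
\begin{enumerate}[label=\roman*)]
\item If $\lambda>P$, there is a unique Floquet pair. It is positive and exponentially stable, and $\frac1n\log\Lambda_{n,0}\to\lambda$.
\item If there is an exponentially stable Floquet pair, then $\lambda>P$.
\end{enumerate}
\end{thm}

Note that, by {\bf(A3)}, both members of any Floquet pair are locally bounded below by positive constants.

\begin{proof}[Proof of Theorem~\ref{thm:abstract} i)]
{\it Step 1. Construction.} Set $g_{m,n}=S_{n,m}\chi/y(m,n)$ and $\psi_{m,n}=S^*_{m,n}\1/y(m,n)$. We write $\epsilon_{m,n}$ for any quantity bounded by $e^{-\rho(n-m)+o(|m|+|n|)}$. Integrating $S_{n,m}u\wedge S_{n,m}\chi$ in its second variable, we deduce from Proposition~\ref{prop:couple} and Lemma~\ref{lem:growth} that
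\begin{equation}\label{eq:rankone}
\Big\|\frac{S_{n,m}u}{y(m,n)}-\langle\psi_{m,n},u\rangle g_{m,n}\Big\|_1\leq\epsilon_{m,n}\|u\|_\cX.
\end{equation}
For $u=S_{m-1}\chi\geq c\chi$, the left-hand side is at least $c\|g_{m-1,n}-g_{m,n}\|_1$. So $g_{m,n}$ converges in $L^1$ as $m\to-\infty$ to a limit $f_n=f_0\circ\theta^n$, and
\begin{equation}\label{eq:pullback}
\|g_{m,n}-f_n\|_1\leq\epsilon_{m,n}.
\end{equation}
Since $S_ng_{m,n}$ is a multiple of $g_{m,n+1}$, we get $S_nf_n=\Lambda_{n+1,n}f_{n+1}$, and $f_n>0$ by {\bf(A3)}.

Let $r_n=y(0,n+1)/y(0,n)=\|S_ng_{0,n}\|_1$. Then $r_n=e^{o(n)}$ by Lemma~\ref{lem:growth}, and $|r_n-\Lambda_{n+1,n}|\leq\epsilon_{0,n}$ by \eqref{eq:pullback}. Therefore $\Lambda_{n,0}/y(0,n)$ converges exponentially fast to a positive limit. In particular $\frac1n\log\Lambda_{n,0}\to\lambda$. Applying $S_n$ inside \eqref{eq:rankone} and integrating, we also get
\[
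r_n\big|\langle\psi_{0,n+1}-\psi_{0,n},u\rangle\big|\leq\epsilon_{0,n}\|u\|_\cX.
\]
The space $L^1+L^\infty$ is complete for the norm dual to that of $\cX$. Thus $\Lambda_{n,0}^{-1}S^*_{0,n}\1$ converges in this space, exponentially fast, to some $\phi_0\geq0$. This limit is nonzero because $\langle\psi_{0,n},\chi\rangle=1$, and by construction $\phi_n=\phi_0\circ\theta^n$ satisfies the dual relation in \eqref{eq:pair}. The estimate \eqref{eq:stable}, with a smaller $\rho$, follows from \eqref{eq:rankone} and \eqref{eq:pullback}. Fatou's lemma gives $\langle\phi_0,f_0\rangle\leq1$.

\smallskip
{\it Step 2. Normalization.} Let $\phi'_n=\phi'_0\circ\theta^n\geq0$ be any solution of the same dual relation with $\langle\phi_0',f_0\rangle<\infty$. For $u=\min(f_0,1)\1_E$, with $E$ a Borel set, put $h_n=\Lambda_{n,0}^{-1}S_{n,0}u-\langle\phi_0,u\rangle f_n$. Then $|h_n|\leq f_n$ and $\|h_n\|_1\to0$. For any $t>0$,
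\[
|\langle\phi'_n,h_n\rangle|\leq t\|h_n\|_1+\int_{\{\phi'_n>t\}}\phi'_nf_n.
\]
The last integral tends to $0$ as $t\to\infty$, and its law does not depend on $n$. So $\langle\phi'_n,h_n\rangle\to0$ in probability. But this bracket equals $\langle\phi'_0,u\rangle-\langle\phi_0,u\rangle\langle\phi'_0,f_0\rangle$ for all $n$. Hence $\phi'_0=\langle\phi'_0,f_0\rangle\phi_0$. The choice $\phi'=\phi$ gives $\langle\phi_0,f_0\rangle=1$.

\smallskip
{\it Step 3. Uniqueness.} Let $(f',\phi')$ be a Floquet pair, with multipliers $\Lambda'$. Put $u=\min(f'_0,s)$ and $u_n=S_{n,0}u/\Lambda'_{n,0}\leq f'_n$. Then
\[
\|f'_n-u_n\|_1\leq\frac1t\langle\phi'_0,f'_0-u\rangle+\int_{\{\phi'_n<t\}}f'_n.
\]
Taking $t$ small and then $s$ large makes this small in probability, uniformly in $n$. On the other hand $u_n/\|u_n\|_1-f_n\to0$ by \eqref{eq:stable}. As the law of $\|f'_n-f_n\|_1$ does not depend on $n$, we obtain $f'=f$. Step 2 then gives $\phi'=\phi$.
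\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract} ii)]
By \eqref{eq:stable} with $u=\chi$ and Lemma~\ref{lem:growth}, we have $\frac1n\log\Lambda_{n,0}\to\lambda$. Put $\widetilde S_{n,m}=S_{n,m}/\Lambda_{n,m}$ and $c_1=c/H$. Choose $b\in(0,1)$ so that the event
\[
\Omega_b=\big\{C(\omega)\leq1/b,\ \ \langle\phi_0,\chi\rangle\geq b,\ \ c_1\langle\chi,f_{-1}\rangle\geq b\big\}
\]
has positive probability, and then $L$ so that $\zeta=e^{-\rho L}$ satisfies $\zeta(1+1/b)\leq1/2$. For $\omega\in\Omega_b$, let $n_0=0$, and let $n_{j+1}$ be the first $n>n_j+L$ with $\theta^n\omega\in\Omega_b$. By Birkhoff's theorem, $n_j=O(j)$ almost surely.

Let $w_0\geq0$ with $\|w_0\|_\cX\leq1$. Define $w_n=\widetilde S_{n,n-1}w_{n-1}$, except that at each time $n=n_j$ with $j\geq1$ we subtract $k_j\chi$, where $k_j=c_1\langle\chi,w_{n_j-1}\rangle$. Since $\Lambda_{n,n-1}\leq H$, the choice of $c$ ensures that $w_n\geq\Lambda_{n,0}^{-1}V_{n,0}w_0\geq0$. The numbers $s_j=\langle\phi_{n_j},w_{n_j}\rangle$ thus satisfy $0\leq s_{j+1}\leq s_j-bk_{j+1}$.

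Put $k_0=1$ and $E_j=\sum_{i\leq j}k_i\zeta^{j-i}$. For $n_j\leq n<n_{j+1}$ we have $w_n=\widetilde S_{n,0}w_0-\sum_{1\leq i\leq j}k_i\widetilde S_{n,n_i}\chi$. Applying \eqref{eq:stable} from each time $n_i$, we get
\begin{equation}\label{eq:taboo}
\|w_n-s_jf_n\|_1\leq b^{-1}e^{-\rho(n-n_j)}E_j.
\end{equation}
For $n=n_{j+1}-1$ this gives $k_{j+1}\geq bs_j-b^{-1}\zeta E_j$. Since $E_{j+1}=\zeta E_j+k_{j+1}$, we deduce
\[
s_{j+1}+\frac b2E_{j+1}\leq s_j-\frac b2k_{j+1}+\frac b2\zeta E_j\leq\Big(1-\frac{b^2}2\Big)\Big(s_j+\frac b2E_j\Big).
\]
By \eqref{eq:taboo}, $\|w_n\|_1$ decays exponentially, uniformly in $w_0$. So does $Z(0,n)/\Lambda_{n,0}$, and $P<\lambda$.
\end{proof}

\begin{cor}\label{cor:L1}
Suppose that $\lambda>P$. Almost surely, \eqref{eq:profile} holds for every $u\in L^1_+\setminus\{0\}$ such that $\limsup\frac1n\log\|V_{n,0}u\|_1<\lambda$.
\end{cor}

\begin{proof}
By \eqref{eq:rankone}, \eqref{eq:pullback} and Lemma~\ref{lem:growth}, for $0\leq m\leq n$ and $w\in\cX$,
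\[
\|S_{n,m}w-\langle\1,S_{n,m}w\rangle f_n\|_1\leq e^{(\lambda-\rho)(n-m)+o(n)}\|w\|_\cX.
\]
We apply this to each term of the sum in $S_{n,0}u=V_{n,0}u+\sum_{m=1}^nS_{n,m}K_{m-1}V_{m-1,0}u$. We find that $S_{n,0}u-\|S_{n,0}u\|_1f_n$ has a growth rate smaller than $\lambda$. On the other hand, $S_0u$ dominates a positive multiple of $\chi$, so $\|S_{n,0}u\|_1\geq e^{\lambda n+o(n)}$.
\end{proof}

We end this section with the periodic case, where we drop the time indices and write $Y(n)$, $Z(n)$ for $Y(0,n)$, $Z(0,n)$.

\begin{prop}\label{prop:series}
For $\gamma\in\R$, let $\Gamma(\gamma)=\sum_{n\geq0}e^{-\gamma n}Z(n)$.
\begin{enumerate}[label=\roman*)]
\item If $P>-\infty$ and $\Gamma(P)=\infty$, then $\lambda>P$.
\item If $\Gamma(\gamma)\|K\|_{L^1\to\cX}<e^\gamma$, then $\sum_ne^{-\gamma n}Y(n)<\infty$. If this holds with $\gamma=P$, there is no Floquet pair.
\end{enumerate}
\end{prop}

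\begin{proof}
{\it i)} Lemma~\ref{lem:local} with $\delta<e^P$ gives $R$ such that $G(\gamma)=\sum_ne^{-\gamma n}\langle\1_{B_R},V^n\1_{B_R}\rangle$ is infinite at $\gamma=P$. By monotone convergence, $c_Re^{-\gamma}G(\gamma)>1$ for some $\gamma>P$. Expanding $S^n\geq(V+c_R\Pi_R)^n$, we get
\[
\sum_ne^{-\gamma n}\langle\1_{B_R},S^n\1_{B_R}\rangle\geq\sum_{k\geq0}(c_Re^{-\gamma})^kG(\gamma)^{k+1}=\infty,
\]
and so $\lambda\geq\gamma$.

{\it ii)} Expanding $(V+K)^n$ gives $\sum_ne^{-\gamma n}Y(n)\leq\sum_k(e^{-\gamma}\|K\|_{L^1\to\cX})^k\Gamma(\gamma)^{k+1}<\infty$. Suppose that $\gamma=P$ and that $(f,\phi)$ is a Floquet pair, with $Sf=\Lambda f$. As $f$ dominates a multiple of $\chi$, we have $\Lambda\geq e^\lambda\geq e^P$. For $u=\min(f,1)$, the functions $\Lambda^{-n}S^nu$ are then bounded by $f$ and tend to $0$ in $L^1$. By dominated convergence $\langle\phi,u\rangle=\langle\phi,\Lambda^{-n}S^nu\rangle\to0$, which is absurd.
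\end{proof}

\section{Application to nonlocal equations with drift}\label{sec:EDP}

We return to Equation~\eqref{eq:main}. Its mutation-free propagator and its mutation operator are given by
\[
\langle\varphi,V_{t,s}u\rangle=\int_{\R^d}\varphi(X_{t,s}(x))\,e^{\int_s^ta(r,X_{r,s}(x))dr}u(x)\,dx,\qquad\cB_tu(x)=\int_{\R^d}u(y)q(t,y,x)\,dy.
\]
We call the exponential factor the \emph{weight} of the characteristic. The propagator $S_{t,s}$ is the sum of the Dyson series associated with the Duhamel formulae
\begin{equation}\label{eq:duhamel}
S_{t,s}=V_{t,s}+\int_s^tV_{t,r}\cB_rS_{r,s}\,dr=V_{t,s}+\int_s^tS_{t,r}\cB_rV_{r,s}\,dr.
\end{equation}
We set $V_n=V_{n+1,n}$, $S_n=S_{n+1,n}$ and $K_n=S_n-V_n$. For a set $J$ of integers, let $W^J_{n,m}$ be the product $V_{n-1}\cdots V_m$ in which $V_k$ is replaced by $K_k$ for each $k\in J$. It describes the lineages which mutate exactly during the periods in $J$, and
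\begin{equation}\label{eq:expand}
S_{n,m}=\sum_{J\subset[m,n)}W^J_{n,m}.
\end{equation}

\subsection{Preliminary lemmas}

\begin{lem}\label{lem:A}
Under {\bf(H$\v$)}-{\bf(H$a$)}-{\bf(H$q$)}, the conditions {\bf(A1)}-{\bf(A2)}-{\bf(A3)} hold.
\end{lem}

\begin{proof}
Let $0\leq t-s\leq1$. The Jacobian of $X_{t,s}$ lies in $[e^{-N},e^N]$, and by Gr\"onwall's lemma so does the ratio $(1+|X_{t,s}(x)|)/(1+|x|)$. Hence $V_{t,s}$ is uniformly bounded on $L^1$ and on $L^\infty$. As $\|\cB_t\|_{L^1\to\cX}\leq\hat q$, condition {\bf(A1)} follows from \eqref{eq:duhamel}. We take $H$ so large that it also bounds the weights over one period.

For $|x|\geq R$ the weight is at most $e^{(t-s)a_R}$, where $a_R\to-\infty$ as $R\to\infty$. Therefore $\|V_np'_R\|_{\cX\to\cX}\leq e^{N+a_R}$ and, by the second formula in \eqref{eq:duhamel}, $\|S_np'_R\|_{L^1\to L^1}\leq e^{a_R}+C\int_0^1e^{ra_R}dr$. This is {\bf(A2)}.

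For {\bf(A3)}, let $R_1=(1+R)e^N$. Choose $t_0\in(0,1)$ such that the characteristics starting in $B_{R_1}$ move by less than $r_0/2$ during a time $t_0$. Let $\cJ$ be the operator with kernel $\1\{x,y\in B_{R_1},\,|x-y|<r_0/2\}$. For $n\leq s\leq t\leq n+t_0$ we have $\cB_tV_{t,s}\geq c_1\cJ$ and $V_{n+1,t}\1_{B_{R_1}}\geq c_2\1_{B_R}$. Moreover $\cJ^k\geq c_3\Pi_{R_1}$ for some $k\geq1$. Here $c_1,c_2,c_3$ are positive and deterministic. Keeping in the Dyson series the term with $k$ mutations, all in $[n,n+t_0]$, we get $K_n\geq c_1^kc_2c_3\frac{t_0^k}{k!}\Pi_R$.
\end{proof}

The next lemma says that a mutation can imitate a fluctuation. In the setting of Theorem~\ref{thm:noise}, the environment is $(\omega,\xi)$. It is ergodic, being the product of an ergodic system and a Bernoulli shift, and the perturbed drift satisfies {\bf(H$\v$)}. Since the law of $\xi_0$ is not singular, there is a Borel set $G$ with $\alpha=\P(\xi_0\in G)>0$ on which this law has a bounded density. We write $\E_J$ for the expectation with respect to $(\xi_k)_{k\in J}$ only.

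\begin{lem}\label{lem:kick}
Under the assumptions of Theorem~\ref{thm:noise}, the operator $\overline V_k=\E_{\{k\}}[\1_{\xi_k\in G}V_k]$ is uniformly bounded from $L^1$ to $\cX$. For each $R$ there is $C_R$ such that $\overline V_kp_R\leq C_RK_k$, whatever the value of $\xi_k$ in $K_k$.
\end{lem}

\begin{proof}
Let $\Delta(t)$ be the difference at time $k+t$ between two characteristics starting from $x$ at time $k$, with $\xi_k=\xi$ and $\xi_k=\xi'$. For $t\leq\tau$ we have $|\Delta(t)-t(\xi-\xi')|\leq\ell\int_0^t|\Delta|$. Gr\"onwall's lemma and $\ell\tau\leq1$ give $\ell\int_0^\tau|\Delta|\leq(e-2)\tau|\xi-\xi'|$, so that $|\Delta(\tau)|\geq\tau|\xi-\xi'|/4$. The map $X_{k+1,k+\tau}$ does not depend on $\xi_k$, and its Jacobian is at least $e^{-N}$. Hence, for every $x$ and every Borel set $E$,
\[
\E_{\{k\}}\big[\1_{\xi_k\in G}\1_E(X_{k+1,k}(x))\big]\leq C|E|.
\]
The weights being bounded, the first claim follows. Since $X_{k+1,k}(B_R)$ lies in a deterministic ball $B_{R_1}\supset B_R$, we also get $\overline V_kp_R\leq C\Pi_{R_1}$, and we conclude by {\bf(A3)}.
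\end{proof}

We turn to the setting of Theorem~\ref{thm:hyp}. For $\x=(x_0,\dots,x_n)\in(\R^d)^{n+1}$, let
\[
\Psi(\x)=\big(x_{k+1}-\Phi(x_k)\big)_{0\leq k<n},\qquad\cD=D\Psi(\x).
\]
The zeros of $\Psi$ are the orbit segments. The transpose of $\cD$ acts on $h=(h_0,\dots,h_{n-1})$ by
\[
(\cD\tr h)_k=h_{k-1}-D\Phi(x_k)\tr h_k,\qquad0\leq k\leq n,\qquad\text{with }h_{-1}=h_n=0.
\]
We denote by $|\cdot|_1,|\cdot|_2,|\cdot|_\infty$ the usual norms on sequences of vectors. For a fixed ball $B'$, we consider the set of pseudo-orbits
\[
\cO_n(\sigma)=\{\x\in(B')^{n+1},\ |\Psi(\x)|_\infty<\sigma\}.
\]
The link between {\bf(T)} and the solvability of $\cD w=\xi$ is familiar in shadowing theory \cite{PT}. We need a solution whose divergence is controlled as well.

\begin{lem}\label{lem:field}
Assume that $\Phi$ is $C^2$ and satisfies {\bf(T)}. There are $\sigma,C>0$ such that, for all $n\geq1$ and $\xi\in(\R^d)^n$, there is a $C^1$ vector field $\F$ on $\cO_n(\sigma)$ with
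\[
\cD\F=\xi,\qquad|\F|_\infty\leq C|\xi|_\infty,\qquad|\F|_1+|\Div\F|\leq C|\xi|_1.
\]
\end{lem}

\begin{proof}
{\it Step 1.} We claim that there are $\sigma,b>0$ such that $|\cD\tr h|_\infty\geq b|h|_\infty$ on $\cO_n(\sigma)$, for all $n$. Otherwise we find $\x^l\in\cO_{n_l}(1/l)$, $h^l$ and $k_l$ such that $|h^l|_\infty=|h^l_{k_l}|=1$ and $|\cD\tr h^l|_\infty\to0$. Since $D\Phi$ and its inverse are bounded on $B'$, the boundary conditions force $h^l_k\to0$ when $k$ stays at bounded distance from $0$ or from $n_l$. So $k_l\to\infty$ and $n_l-k_l\to\infty$.

Shifting the indices by $k_l$ and extracting a subsequence, we obtain a bounded orbit $(x_k)_{k\in\Z}$ and a bounded sequence $(h_k)_{k\in\Z}$ with $|h_0|=1$ and $h_{k-1}=D\Phi(x_k)\tr h_k$. Then $h_0\cdot w=h_k\cdot D\Phi^k(x_1)w$ for all $k\in\Z$ and $w\in\R^d$. Thus $h_0$ is orthogonal to $E^+(x_1)+E^-(x_1)$, which contradicts {\bf(T)}.

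\smallskip
{\it Step 2.} Choose $\kappa\in(0,1)$ with $1/\kappa-1\leq b/2$. Fix $j$ and set $\tilde h_k=\kappa^{|k-j|}h_k$. Then
\[
\big|(\cD\tr\tilde h)_k-\kappa^{|k-j|}(\cD\tr h)_k\big|\leq\frac b2|\tilde h|_\infty,
\]
so Step 1 gives $|h_j|\leq|\tilde h|_\infty\leq\frac2b\max_k\kappa^{|k-j|}|(\cD\tr h)_k|$. Squaring and summing over $j$, we get $|h|_2\leq C|\cD\tr h|_2$.

The symmetric block tridiagonal matrix $\cG=\cD\cD\tr$ therefore has its spectrum in an interval $[b_1,b_2]\subset(0,\infty)$ which does not depend on $n$ or $\x$. In the series $\cG^{-1}=b_2^{-1}\sum_m(I-\cG/b_2)^m$, the terms with $m<|j-k|$ do not contribute to the block $(j,k)$. As in \cite{DMS}, this yields
\[
|(\cG^{-1})_{jk}|\leq C\zeta^{|j-k|}\qquad\text{for some }\zeta<1.
\]

{\it Step 3.} Set $\F=\cD\tr\cG^{-1}\xi$. Then $\cD\F=\xi$ and $|\F_k|\leq C\sum_j\zeta^{|j-k|}|\xi_j|$, which gives the bounds on $|\F|_\infty$ and $|\F|_1$. Let $\partial$ be the derivative with respect to one coordinate of $x_k$. The matrices $\partial\cD$ and $\partial\cG$ are bounded, and their nonzero blocks have both indices within distance one of $k$. From
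\[
\partial\F=(\partial\cD)\tr\cG^{-1}\xi-\cD\tr\cG^{-1}(\partial\cG)\cG^{-1}\xi
\]
we deduce $|\partial\F|_2\leq C\sum_j\zeta^{|j-k|}|\xi_j|$. Summing over $k$ and over the coordinates bounds the divergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

By Lemma~\ref{lem:A}, point {\it i)} is Theorem~\ref{thm:abstract}. If \eqref{eq:series} holds, then $\lambda>P$ for every kernel, either because $\lambda$ is finite or by Proposition~\ref{prop:series}~{\it i)}. Suppose that \eqref{eq:series} fails. For the kernel $\varepsilon q$ with $\varepsilon\leq1$, formula \eqref{eq:duhamel} gives $\|K\|_{L^1\to\cX}\leq C\varepsilon$. Proposition~\ref{prop:series}~{\it ii)} with $\gamma=P$ then excludes any Floquet pair for small $\varepsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:noise}}

We prove that $P<\lambda$. Let $\delta=\min(1/2,e^{\lambda-1})$, and let $\delta_1\in(0,1)$ satisfy $H\delta_1^{\alpha/12}\leq e^{-|\lambda|-1}$. Take $B=B_R$ so large that Lemma~\ref{lem:local} holds with $\delta$, and that the characteristics starting outside $B$ have weight at most $\delta_1$ over one period. With $C_R$ given by Lemma~\ref{lem:kick}, we set
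\[
\beta=\min\Big(\frac\alpha4,\frac{\alpha^2}{16e^2C_R}\Big),\qquad r=\lfloor\beta n\rfloor,\qquad z(i,j)=\langle\1_B,V_{j,i}\1_B\rangle.
\]
We claim that almost surely, uniformly over $0\leq i\leq j\leq n$ with $j-i\geq n/2$,
\begin{equation}\label{eq:claim}
z(i,j)\leq e^{\lambda(j-i)-\beta n+o(n)}.
\end{equation}

{\it Step 1. The cost of mutations.} Fix such $i,j$ and write $z=z(i,j)$. This number is the mass of the measure $\mu$ on $\{x\in B,\ X_{j,i}(x)\in B\}$ whose density is the weight over $[i,j]$. For $J\subset[i,j)$ with $|J|=r$, let
\[
z^J=\mu\{x,\ J\subset I(x)\},\qquad\text{where}\quad I(x)=\{k\in[i,j),\ \xi_k\in G,\ X_{k,i}(x)\in B\}.
\]
In other words, $z^J$ is obtained from $z$ by replacing $V_k$ with $\1_{\xi_k\in G}V_kp_R$ for each $k\in J$. The variable $\xi_k$ appears only in the $k$-th factor. So Lemma~\ref{lem:kick} gives $\E_Jz^J\leq C_R^r\langle\1_B,W^J_{j,i}\1_B\rangle$, and by \eqref{eq:expand}
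\begin{equation}\label{eq:cost}
\sum_{|J|=r}\E_Jz^J\leq C_R^r|B|\,Y(i,j).
\end{equation}
Each ratio $z^J/\E_Jz^J$, with the convention $0/0=0$, has expectation at most one. There are at most $(en/r)^r$ sets $J$ and at most $n^2$ couples $(i,j)$. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for large $n$ and all $(i,j)$,
\begin{equation}\label{eq:markov}
\sum_{|J|=r}\frac{z^J}{\E_Jz^J}\leq n^4\Big(\frac{en}r\Big)^r.
\end{equation}

{\it Step 2. The choice of the mutation times.} By the law of large numbers, for large $n$, each interval $[i,j)$ under consideration contains at least $\alpha n/3$ indices with $\xi_k\in G$. If $|I(x)|<\alpha n/4$, the characteristic from $x$ is thus outside $B$ at more than $\alpha n/12$ integer times in $[i,j)$. Its weight is then at most $H^n\delta_1^{\alpha n/12}\leq e^{\lambda(j-i)-n}$. Consequently, either $z\leq2|B|e^{\lambda(j-i)-n}$, which implies \eqref{eq:claim}, or at least half of the mass of $\mu$ lies on $\{|I(x)|\geq\alpha n/4\}$. In the second case,
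\[
\sum_{|J|=r}z^J=\int\binom{|I(x)|}{r}\,d\mu(x)\geq\frac z2\Big(\frac{\alpha n}{4r}\Big)^r.
\]
On the other hand, the Cauchy--Schwarz inequality, the bound $z^J\leq z$, \eqref{eq:cost} and \eqref{eq:markov} give
\[
\Big(\sum_Jz^J\Big)^2\leq\Big(\sum_J\frac{z^J}{\E_Jz^J}\Big)\Big(\sum_Jz^J\,\E_Jz^J\Big)\leq n^4\Big(\frac{en}r\Big)^rz\,C_R^r|B|\,Y(i,j).
\]
Comparing the two estimates, we obtain
\[
z\leq4|B|n^4\Big(\frac{16eC_R\,r}{\alpha^2n}\Big)^rY(i,j)\leq4|B|n^4e^{-r}\,Y(i,j),
\]
and \eqref{eq:claim} follows from Lemma~\ref{lem:growth}.

\smallskip
{\it Step 3. Conclusion.} We apply Lemma~\ref{lem:local} to $V_{n,0}$. By \eqref{eq:claim}, the terms with $j-i\geq n/2$ are at most $e^{(\lambda-\beta)n+o(n)}$. The other terms are at most $e^{(\lambda-1/2)n+o(n)}$, because $z(i,j)\leq|B|Y(i,j)$ and $\delta\leq e^{\lambda-1}$. Hence $P\leq\lambda-\beta$, and Theorem~\ref{thm:crit} gives the Floquet property.

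Now fix $u\in L^1_+\setminus\{0\}$ and $k\geq0$. For $n>k$, Lemma~\ref{lem:kick} gives
\[
\E_{\{k\}}\big[\1_{\xi_k\in G}\|V_{n,0}u\|_1\big]\leq CH^k\|u\|_1\,Z(k+1,n),
\]
and $Z(k+1,n)$ does not depend on $\xi_k$. By the Borel--Cantelli lemma, almost surely on $\{\xi_k\in G\}$, we have $\|V_{n,0}u\|_1\leq n^2Z(k+1,n)$ for large $n$. Almost surely some $\xi_k$ with $k\geq0$ belongs to $G$. So $\|V_{n,0}u\|_1$ has growth rate at most $P$, and Corollary~\ref{cor:L1} yields \eqref{eq:profile}. \qed

\subsection{Proof of Theorem~\ref{thm:hyp}}

Take $B=B_R$ such that Lemma~\ref{lem:local} holds with $\delta=\min(1/2,e^{\lambda-1})$. Let $R'\geq R$ be given by {\bf(R)}, and use Lemma~\ref{lem:field} with $B'=B_{R'+1}$. The function $A(x)=\int_0^1a(t,X_{t,0}(x))\,dt$ is Lipschitz on $B'$. Put $\mathbf A(\x)=\sum_{k<n}A(x_k)$.

The map $\x\mapsto(x_0,\Psi(\x))$ is a $C^2$ diffeomorphism of $(\R^d)^{n+1}$ with Jacobian one. Let $\Theta$ be its inverse, so that $\Theta(x,\xi)$ is the sequence defined by $x_0=x$ and $x_{k+1}=\Phi(x_k)+\xi_k$. With $E=B\cap\Phi^{-n}(B)$, we have
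\[
z(n):=\langle\1_B,V^n\1_B\rangle=\int_Ee^{\mathbf A(\Theta(x,0))}dx.
\]
We shall prove that there is $C_1$ such that, for all $n\geq1$ and all $J\subset[0,n)$,
\begin{equation}\label{eq:insert}
z(n)\leq C_1^{|J|}\,\langle\1_{B'},W^J_{n,0}\1_{B'}\rangle.
\end{equation}

Choose $\sigma_1\in(0,\sigma)$ with $C\sigma_1\leq1/2$, where $\sigma$ and $C$ are those of Lemma~\ref{lem:field}. Let $\xi$ be supported in $J$ with $|\xi|_\infty<\sigma_1$, and let $\F$ be the associated vector field. For $x\in E$, the segment $\Theta(x,0)$ lies in $B_{R'}$. Along the integral curve of $\F$ starting from this segment, we have $\Psi=s\xi$ at time $s$, and each point $x_k$ moves at speed at most $1/2$. The curve thus stays in a compact subset of $\cO_n(\sigma)$ up to time one. It ends at $\Theta(h(x),\xi)$ for some $h(x)\in\R^d$, and $\mathbf A$ varies along it by at most $C|J|$.

In the coordinates $(x_0,\Psi)$, the field reads $(F_0(x_0,\Psi),\xi)$. These coordinates preserve volume and the second component is constant, so $\Div_{x_0}F_0=\Div\F$. The map $h$ is the time-one map of $\dot x=F_0(x,s\xi)$. It is therefore injective and $C^1$ on $E$, and Liouville's formula gives $\det Dh\geq e^{-C|J|}$. Changing variables, we obtain
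\[
z(n)\leq e^{C|J|}\int_{\R^d}\1_{(B')^{n+1}}(\Theta(x,\xi))\,e^{\mathbf A(\Theta(x,\xi))}dx.
\]
We now average this inequality over $(\xi_k)_{k\in J}\in(B_{\sigma_1})^J$. For $k\in J$, we take $x_{k+1}$ as the variable of integration in place of $\xi_k$, we enlarge its range to $B'$, and we bound $e^{A(x_k)}$ by $H$. This gives
\[
z(n)\leq C^{|J|}\langle\1_{B'},T_{n-1}\cdots T_0\1_{B'}\rangle,\qquad T_k=\begin{cases}\Pi_{R'+1}&\text{if }k\in J,\\ V&\text{if }k\notin J,\end{cases}
\]
and \eqref{eq:insert} follows from {\bf(A3)}.

Dividing \eqref{eq:insert} by $C_1^{|J|}$ and summing over $J$, we get from \eqref{eq:expand}
\[
\big(1+C_1^{-1}\big)^nz(n)\leq\langle\1_{B'},S^n\1_{B'}\rangle\leq|B'|\,Y(n).
\]
By Lemma~\ref{lem:local}, $P\leq\lambda-\min\big(1,\log(1+C_1^{-1})\big)<\lambda$, and Theorem~\ref{thm:crit} concludes the proof. \qed

\begin{thebibliography}{99}\small

\bibitem{BCGM} V. Bansaye, B. Cloez, P. Gabriel and A. Marguet, A non-conservative Harris ergodic theorem, {\it J. Lond. Math. Soc.} 106 (2022).

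\bibitem{Burger} R. B\"urger, Perturbations of positive semigroups and applications to population genetics, {\it Math. Z.} 197 (1988).

\bibitem{CEG} B. Cloez, A. El Abdouni and P. Gabriel, The principal eigenvalue problem for time-periodic nonlocal equations with drift, arXiv:2409.01868.

\bibitem{CG} B. Cloez and P. Gabriel, On an irreducibility type condition for the ergodicity of nonconservative semigroups, {\it C. R. Math.} 358 (2020).

\bibitem{Coville10} J. Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, {\it J. Differential Equations} 249 (2010).

\bibitem{Coville13} J. Coville, Singular measure as principal eigenfunction of some nonlocal operators, {\it Appl. Math. Lett.} 26 (2013).

\bibitem{CH} J. Coville and F. Hamel, On generalized principal eigenvalues of nonlocal operators with a drift, {\it Nonlinear Anal.} 193 (2020).

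\bibitem{DMS} S. Demko, W. F. Moss and P. W. Smith, Decay rates for inverses of band matrices, {\it Math. Comp.} 43 (1984).

\bibitem{DGL} A. Ducrot, Q. Griette and X. Liang, Existence and multiplicity of principal eigenpairs for nonlocal operator with sign-changing advection in a periodic environment, preprint, 2026.

\bibitem{GT} G. Giacomin and F. L. Toninelli, The localized phase of disordered copolymers with adsorption, {\it ALEA} 1 (2006).

\bibitem{He} B. He, Principal profiles, characteristic communication and critical asymptotics for cooperative nonlocal systems on the circle, arXiv:2610.36851.

\bibitem{LZZ} X. Liang, L. Zhang and N. Zhang, Principal eigenvalues for transport-nonlocal operators on compact manifolds: ergodic averages and quotient reduction, arXiv:2611.29159.

\bibitem{Ligonniere} M. Ligonni\`ere, Ergodic behavior of products of random positive operators, preprint, 2023.

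\bibitem{Mane} R. Ma\~n\'e, Characterizations of AS diffeomorphisms, in {\it Geometry and Topology}, Lecture Notes in Math. 597, Springer, 1977.

\bibitem{MS} J. Mierczy\'nski and W. Shen, Principal Lyapunov exponents and principal Floquet spaces of positive random dynamical systems. I. General theory, arXiv:1209.3475.

\bibitem{Nummelin} E. Nummelin, {\it General Irreducible Markov Chains and Non-Negative Operators}, Cambridge University Press, 1984.

\bibitem{PT} S. Yu. Pilyugin and S. Tikhomirov, Lipschitz shadowing implies structural stability, {\it Nonlinearity} 23 (2010).

\bibitem{RS} N. Rawal and W. Shen, Criteria for the existence and lower bounds of principal eigenvalues of time periodic nonlocal dispersal operators and applications, {\it J. Dynam. Differential Equations} 24 (2012).

\bibitem{Swart} J. M. Swart, Necessary and sufficient conditions for a nonnegative matrix to be strongly R-positive, arXiv:1709.09459.

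\bibitem{Velleret} A. Velleret, Exponential quasi-ergodicity for processes with discontinuous trajectories, arXiv:1902.01441.

\bibitem{WFLN} H. Wu, X. Fang, W.-T. Li and W. Ni, Principal spectral theory of time-periodic nonlocal advective cooperative systems and its applications, arXiv:2611.30262.

\end{thebibliography}

\end{document}
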